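# Two obstructions to the Nielsen–Schreier theorem for profinite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a nonabelian free profinite group of any rank, and let $N$ be a closed normal subgroup. We show that if some closed subgroup containing $N$ is not free, then either $N$ has trivial image in a maximal pro-$p$ quotient of $F$, or an open subgroup of $F/N$ maps onto an infinitely iterated wreath product of powers of one nonabelian simple group. This gives a necessary and sufficient condition for all subgroups above $N$ to be free when $F/N$ is prosolvable, and for a much wider class of quotients. It also extends Shusterman's theorem on quotients of finite abelian-simple length: the abelian layers may be replaced by arbitrary groups without nonabelian free pro-$p$ subgroups. We prove the same extension of the Hilbertianity criterion of Bary-Soroker, Fehm and Wiese.

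## 1. Introduction

Subgroups are closed and homomorphisms are continuous. Let $F$ be a free profinite group of rank $m\ge2$, and put $m^*=\max(m,\aleph_0)$. Let $N\trianglelefteq F$ and $G=F/N$. We ask when a subgroup $H$ with $N\le H\le F$ is free.

### Known results

Melnikov [Me] settled the case $H=N$. A normal subgroup of infinite index is free of rank $m^*$ if and only if it maps onto $S^{m^*}$ for every finite simple group $S$. His theory extends to accessible (transfinitely subnormal) subgroups [RZ, Ch. 8]. For finite $m$ and prosupersolvable $G$, Shusterman [Sh2] characterized the freeness of $N$ in terms of Schreier's index formula.

For general $H$, the known results are sufficient conditions. A profinite group has *finite abelian-simple length* if it has a finite subnormal series whose factors are abelian or direct products of finite simple groups.

**Theorem (Shusterman [Sh1, Theorem 1.1]).** *If $G$ has finite abelian-simple length, then every subgroup of $F$ containing $N$ is free.*

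The case $m=\aleph_0$ is due to Bary-Soroker, Fehm and Wiese [BFW]. They also proved that if a Galois extension of a Hilbertian field has such a group, then all its intermediate fields are Hilbertian.

The conclusion of Shusterman's theorem is also known in the following cases:

- $G$ has finite subgroup rank, or is the image of a family of $\ell$-adic representations of fixed dimension, one for each $\ell$ [Sh1, §6];
- $m$ is finite and $N$ contains a nontrivial finite word in a basis [Sh1, Theorem 1.2];
- $m$ is infinite and $G$ is finitely generated or has finite Sylow subgroups (see [JL], [BHH], which contain further conditions).

Finally, the diamond theorem of Haran [Ha1] and Bary-Soroker [Ba] says that $H$ is free if it contains the intersection of two normal subgroups but neither of them. To my knowledge, these are the strongest results available.

### New results

Write $O^p(\Gamma)$ for the kernel of the maximal pro-$p$ quotient of $\Gamma$. We say that $\Gamma$ *virtually maps onto* $W$ if $W$ is a quotient of an open subgroup of $\Gamma$.

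Let $A_i\le\operatorname{Sym}(X_i)$, $i\ge1$, be transitive permutation groups whose degrees are bounded and at least $2$. Start with $W_0=1$ acting on a one-point set $\Omega_0$, and let
$$W_n=A_n\wr W_{n-1}=A_n^{\Omega_{n-1}}\rtimes W_{n-1}\quad\text{act on}\quad\Omega_n=\Omega_{n-1}\times X_n .$$
We call $\varprojlim W_n$ a *tower*. For a nonabelian finite simple group $S$, it is an *$S$-tower* if there is a $k$ with $A_i\cong S^k$ for all $i$.

**Theorem A.** *Let $N\le H\le F$ with $[F:H]=\infty$. If $H$ is not free of rank $m^*$, then (a) or (b) holds.*

**(a)** *$N\le O^p(H)$ for some prime $p$. In particular $N\le O^p(F)$, so $G$ maps onto the free pro-$p$ group of rank $m$.*

**(b)** *For some nonabelian finite simple group $S$, both of the following hold.*

- **(b1)** *$G$ virtually maps onto an $S$-tower.*
- **(b2)** *If $m$ is infinite, $G$ virtually maps onto $S^m$. If $m$ is finite, there is $c>1$ such that, for infinitely many $n$, some subgroup of index $n$ in $G$ maps onto $S^r$ with $r\ge c^n$.*

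When (b) fails we obtain an exact criterion.

**Theorem B.** *Suppose that $G$ does not satisfy (b). Then*
$$\text{every subgroup of }F\text{ containing }N\text{ is free}\iff N\not\le O^p(F)\text{ for every prime }p .$$
*For finite $m$, the right side says that $G$ has no free pro-$p$ quotient of rank $m$.*

*The hypothesis holds if $G$ is prosolvable. More generally, it holds if, for each nonabelian finite simple $S$, the group $G$ has a finite subnormal series in which every factor is a product of finite simple groups or has no composition factor $S$.*

*If "free" is taken to mean "free prosolvable" throughout, the equivalence holds for every $N$.*

Here a composition factor of a profinite group is a composition factor of one of its finite quotients. There is a counterpart of Theorem A for fields.

**Theorem C.** *Let $L$ be a Galois extension of a Hilbertian field $K$. If some intermediate field is not Hilbertian, then $\operatorname{Gal}(L/K)$ virtually maps onto a tower.*

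**Theorem D.** *Suppose that a profinite group $G$ has a finite subnormal series in which every factor either is a product of finite simple groups or contains no nonabelian free pro-$p$ group for any $p$. Then:*

1. *for every epimorphism $F\to G$ from a nonabelian free profinite group, all subgroups containing the kernel are free;*
2. *for every Galois extension of a Hilbertian field with group $G$, all intermediate fields are Hilbertian.*

*Moreover, the groups with no nonabelian free pro-$p$ subgroup form the largest subgroup-closed class satisfying (1), and also the largest satisfying (2).*

Shusterman's theorem and the criterion of [BFW] are the case of Theorem D in which the factors of the second kind are abelian. We use neither of them in the proofs. Theorem A also contains the cases listed above, except for the one on finite words. I do not claim that it implies that result or the diamond theorem.

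When (b) holds, the theorems give no characterization. Section 7 shows that the obvious extension of Theorem B to that case is false.

## 2. Preliminaries

In Sections 2–4 we fix a nontrivial class $\mathcal C$ of finite groups closed under subgroups, quotients and extensions. "Free" means free pro-$\mathcal C$ on a set converging to $1$, and $F$ is free of rank $m\ge2$. We prove Theorem A in this generality. We write $d(\cdot)$ for the minimal number of generators.

An *embedding problem* for a pro-$\mathcal C$ group $H$ is a pair of epimorphisms $\theta:H\to B$ and $\alpha:E\to B$ with $E\in\mathcal C$. Its *kernel* is $\ker\alpha$. A *solution* is a lift $H\to E$ of $\theta$. It is *proper* if it is surjective. We use the following standard facts.

**(F1)** An open subgroup $U\le F$ is free. Its rank is $1+(m-1)[F:U]$ for finite $m$, and $m$ for infinite $m$ [RZ, Theorem 3.6.2].

**(F2)** Subgroups of $F$ are projective, so their embedding problems have solutions. Also $H^2(F,M)=0$ for every discrete torsion module $M$ [RZ, §§7.6–7.7].

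**(F3)** (Iwasawa; Chatzidakis and Melnikov.) Let $\kappa$ be infinite, and let $H$ be a pro-$\mathcal C$ group with at most $\kappa$ open subgroups. If every embedding problem with nontrivial kernel has $\kappa$ proper solutions, then $H$ is free of rank $\kappa$. For $\kappa=\aleph_0$, one proper solution to each problem suffices [RZ, §3.5], [FJ, §§24.8, 25.1].

**(F4)** An embedding problem for $F$ with $d(E)\le m$ has a proper solution. If $m$ is infinite, there are solutions $(\psi_i)_{i<m}$ that jointly map $F$ onto the fibre product of $m$ copies of $E$ over $B$ [RZ, Theorems 3.5.8, 3.5.9].

**(F5)** A homomorphism $\theta$ from $H\le F$ to a finite group extends to an open subgroup. Indeed, choose an open $D\trianglelefteq F$ with $D\cap H\le\ker\theta$, and extend $\theta$ to $HD$ trivially on $D$.

We also use that free pro-$p$ groups are projective and torsion-free, and that a nontrivial normal subgroup of a nonabelian free pro-$p$ group is again nonabelian free pro-$p$ [RZ, §§7.7, 8.6].

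Call an embedding problem for $H\le F$ *bad* if its kernel is a minimal normal subgroup of $E$ and it has

- no proper solution, when $m\le\aleph_0$;
- fewer than $m$ proper solutions, when $m>\aleph_0$.

**Lemma 2.1.** *If $H\le F$ is not free of rank $m^*$, it has a bad embedding problem.*

*Proof.* The group $H$ has at most $m^*$ open subgroups. Suppose that no problem is bad. Solve any problem with nontrivial kernel step by step, along a chief series of $E$ through the kernel. This gives a proper solution, and it gives $m$ of them if $m>\aleph_0$. Now apply (F3). ∎

We show that a bad problem with abelian kernel gives (a), and that one with nonabelian kernel gives (b).

## 3. Abelian kernels

**Lemma 3.1.** *Let $\Gamma$ be a profinite group and $Q$ a discrete $\mathbb F_p[\Gamma]$-module with $Q^\Gamma\ne0$ and $H^1(\Gamma,Q)=0$. Then the kernel of the action on $Q$ lies in $O^p(\Gamma)$.*

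*Proof.* Let $P$ be a finite $p$-group quotient of $\Gamma$. It suffices to embed the regular module $\mathbb F_p[P]$ in $Q$. Choose submodules
$$0=L_0\subset L_1\subset\dots\subset L_r=\mathbb F_p[P]$$
whose successive quotients are trivial and one-dimensional. Since $Q^\Gamma\neq0$, there is an equivariant embedding $f:L_1\to Q$.

Suppose $f$ has been extended equivariantly to $L_i$, and take $e\in L_{i+1}\setminus L_i$. The map $g\mapsto f(ge-e)$ is a continuous cocycle, so it equals $g\mapsto gq-q$ for some $q\in Q$. Setting $f(e)=q$ extends $f$ equivariantly to $L_{i+1}$.

We obtain $f:\mathbb F_p[P]\to Q$. Every nonzero submodule of $\mathbb F_p[P]$ has a nonzero fixed vector, and the fixed vectors form the line $L_1$. Hence $f$ is injective. ∎

**Lemma 3.2.** *Suppose $\mathbb Z/p\in\mathcal C$. Let $M$ be an infinite discrete $\mathbb F_p[F]$-module with $|H^1(F,M)|<m^*$. Then the kernel of the action on $M$ lies in $O^p(F)$.*

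*Proof.* Choose one cocycle in each class of $H^1(F,M)$. Each takes finitely many values, and each element of $M$ generates a finite submodule. So all these values lie in a nonzero submodule $M_0$ with $|M_0|<m^*$. If $m$ is finite, use the infinitude of $M$ to enlarge the finite module $M_0$ until $|M_0|>|H^1(F,M)|$. By construction, the map
$$\iota:H^1(F,M_0)\to H^1(F,M)$$
is surjective.

We claim that $\iota$ is not injective. By freeness, every finitely supported function from a basis of $F$ to $M_0$ extends to a continuous cocycle. There are at most $|M_0|$ coboundaries. For finite $m$, this gives
$$|H^1(F,M_0)|\ge|M_0|^{m-1}>|H^1(F,M)|.$$
For infinite $m$, there are at least $m$ cocycles and fewer than $m$ coboundaries, so $|H^1(F,M_0)|\ge m>|H^1(F,M)|$. The claim follows.

Put $Q=M/M_0$. By (F2) there is an exact sequence
$$Q^F\to H^1(F,M_0)\xrightarrow{\ \iota\ }H^1(F,M)\to H^1(F,Q)\to0 .$$
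Hence $Q^F\ne0$ and $H^1(F,Q)=0$. An element acting trivially on $M$ acts trivially on $Q$, so Lemma 3.1 finishes the proof. ∎

**Proposition 3.3.** *Let $N\le H\le F$, with $N\trianglelefteq F$ and $[F:H]=\infty$. If $H$ has a bad problem whose kernel $A$ is an elementary abelian $p$-group, then $N\le O^p(H)$.*

*Proof.* View $A$ as an $H$-module through $\theta$. By (F2) the problem has a solution, so its solutions are in bijection with $Z^1(H,A)$.

If $J$ is the image of a solution, then $JA=E$, so $J\cap A\trianglelefteq E$. By minimality of $A$, the image of a non-proper solution is therefore a complement to $A$. This complement determines the solution. Thus only finitely many solutions are non-proper, and $|H^1(H,A)|<m^*$.

Let $U$ be any open subgroup containing $H$. Consider the coinduced module
$$M=\{f:U\to A\text{ continuous}\mid f(hu)=hf(u)\text{ for all }h\in H,\ u\in U\},$$
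with $(gf)(u)=f(ug)$. It is infinite because $[U:H]=\infty$. By Shapiro's lemma, $H^1(U,M)\cong H^1(H,A)$.

Choose $D$ as in (F5). For $x\in N\cap D$ we have
$$(xf)(u)=f(uxu^{-1}\cdot u)=f(u),$$
since $uxu^{-1}\in N\cap D\le\ker\theta$. Lemma 3.2, applied to the free group $U$, gives $N\cap D\le O^p(U)$. So $N$ has finite image in the free pro-$p$ group $U/O^p(U)$. That group is torsion-free, and hence $N\le O^p(U)$.

By (F5), every homomorphism from $H$ to a finite $p$-group extends to some such $U$. It therefore kills $N$. ∎

## 4. Nonabelian kernels

We first need a generator bound that is independent of the number of wreath factors and of their actions. The argument is a variant of the tree-automorphism constructions of Segal [Se] and Bondarenko [Bo].

**Lemma 4.1.** *Let $A$ be a nontrivial finite perfect group. If $W_n$ is an iterated wreath product of $n$ transitive permutation groups isomorphic to $A$, then $d(W_n)\le3d(A)$.*

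*Proof.* We show by induction that $W_n$ is generated by the images of three homomorphisms $r,s,t:A\to W_n$. This is clear for $n=0$.

By associativity, $W_n=(W')^{X_1}\rtimes A$, where $W'$ has $n-1$ wreath factors. Let $r',s',t'$ be the three maps for $W'$. Since $A$ is perfect, $X_1$ contains three distinct points $x,y,z$. Write $w_x$ for $w\in W'$ placed in coordinate $x$. Let $r$ be the inclusion of the top group, and put
$$s(a)=s'(a)_x\,r'(a)_y,\qquad t(a)=t'(a)_z\,r'(a)_y .$$
Then $[s(a),t(b)]=r'([a,b])_y$. As $A$ is perfect, the group generated by the three images contains $r'(A)_y$. It therefore contains $s'(A)_x$ and $t'(A)_z$. Conjugating by the transitive group $r(A)$ gives all of $(W')^{X_1}$. ∎

For the rest of this section let $N\le H\le F$, with $N\trianglelefteq F$ and $[F:H]=\infty$. Let $(\theta:H\to B,\ \alpha:E\to B)$ be a bad problem with kernel $A\cong S^k$, where $S$ is nonabelian simple.

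By (F5) and (F1), we may extend $\theta$ to an open subgroup $U\ge H$ of rank at least $d(B)+3d(A)$. Put
$$K=\ker(\theta:U\to B),\qquad N_0=N\cap K.$$
Then $K/N_0\cong KN/N$ is an open subgroup of $G=F/N$. We record one observation.

$(*)$ *If $\psi:H\to E$ is a non-proper solution, then $\psi(H)$ contains no nontrivial normal subgroup of $A$.*

Indeed, the largest normal subgroup of $A$ inside $\psi(H)$ is normalized by $A\psi(H)=E$. It is not $A$, so it is trivial.

**Proposition 4.2.** *The group $K/N_0$ maps onto an $S$-tower.*

*Proof.* Put $(\tilde E,\tilde A)=(E,A)$ if $m\le\aleph_0$, and $(\tilde E,\tilde A)=(E\times_BE,\ A\times A)$ otherwise. We construct faithful transitive $\tilde A$-sets $X_1,X_2,\dots$ and compatible actions of $U$ on the sets $\Omega_n=X_1\times\dots\times X_n$ such that:

- $H$ fixes a point $\omega_n\in\Omega_n$;
- $K$ induces on $\Omega_n$ the full iterated wreath product $W_n=\tilde A\wr\dots\wr\tilde A$.

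Suppose this has been done for $n$, the case $n=0$ being trivial. Write $\Omega=\Omega_n$.

*Step 1: an induced embedding problem.* This is a version of Haran's twisted wreath product construction [Ha1]; see also [RS]. Let $Q$ be the image of $U$ in $B\times\operatorname{Sym}(\Omega)$, and let $\pi:U\to Q$ be the resulting map. The kernel of $Q\to B$ is $W_n$.

For an epimorphism $\beta:Y\to B$ with $Y\in\mathcal C$, let $P(Y)$ be the subgroup of $Y^\Omega\rtimes\operatorname{Sym}(\Omega)$ consisting of those $((y_\omega),\sigma)$ for which all $\beta(y_\omega)$ equal one element $b$, and $(b,\sigma)\in Q$. There are exact sequences
$$1\to(\ker\beta)^\Omega\to P(Y)\to Q\to1,$$
$$1\to(\ker\beta)\wr W_n\to P(Y)\to B\to1. \tag{1}$$
In particular $P(Y)\in\mathcal C$. Also $P(E\times_BE)=P(E)\times_QP(E)$.

Let $\Psi:U\to P(Y)$ be a lift of $\pi$. Since $H$ fixes $\omega_n$, the $\omega_n$-coordinate of $\Psi|_H$ is a homomorphism $\Psi^\flat:H\to Y$, and it lifts $\theta$.

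*Step 2: there is a surjective lift $\Psi:U\to P(\tilde E)$ such that $J=\Psi^\flat(H)$ contains no nontrivial normal subgroup of $\tilde A$.*

Suppose $m\le\aleph_0$. By (1) and Lemma 4.1, $d(P(E))\le d(B)+3d(A)$. So (F4) gives a surjective lift $\Psi$. The solution $\Psi^\flat$ is not proper, because the problem is bad. Now apply $(*)$.

Suppose $m>\aleph_0$. By (F4) there are lifts $\Psi_i:U\to P(E)$, $i<m$, any two of which jointly map onto $P(\tilde E)$. The bad problem has fewer than $m$ proper solutions. So there are $i\ne j$ such that $\Psi_i^\flat$ and $\Psi_j^\flat$ are either both non-proper or equal. Put $\Psi=(\Psi_i,\Psi_j)$.

A nontrivial normal subgroup of $A\times A$ contains a simple factor of $A\times1$ or of $1\times A$. In the first case $J$ contains no such factor, by $(*)$. In the second case it contains none because it lies in the diagonal.

*Step 3: the next level.* Let $X_{n+1}=\tilde E/J$. The group $\tilde A$ acts transitively on this set because $\tilde AJ=\tilde E$, and faithfully by Step 2.

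The group $P(\tilde E)$ acts on $\Omega\times X_{n+1}$ by the imprimitive wreath product action. Let $U$ act through $\Psi$. The projection to $\Omega$ is equivariant, and $H$ fixes $(\omega_n,J)$. Since $\Psi$ is surjective, (1) gives $\Psi(K)=\tilde A\wr W_n$. This completes the induction.

By compactness, $K$ maps onto $\varprojlim W_n$. The normal subgroup $N$ of $U$ fixes a point of each transitive $U$-set $\Omega_n$, so it acts trivially on each. The epimorphism therefore kills $N_0$. ∎

**Proposition 4.3.** *Condition (b2) holds for $S$.*

*Proof.* Let $V$ be open with $H\le V\le U$, and let $\psi:V\to E$ be a surjective lift of $\theta|_V$. Then $\psi(N_0)$ is normal in $E$ and lies in $A$. So it is $1$ or $A$. In the second case $\psi|_H$ is a proper solution of the bad problem.

*Infinite $m$.* By (F4) there are lifts $\psi_i:U\to E$, $i<m$, which jointly map $K$ onto $A^m$. Suppose $\psi_i(N_0)=\psi_j(N_0)=A$ with $i\ne j$. The image of $N_0$ in $A\times A$ is normal and surjects onto both factors, so it is $A\times A$. Hence $\psi_i|_H\ne\psi_j|_H$.

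It follows that fewer than $m$ indices satisfy $\psi_i(N_0)=A$. The remaining $m$ indices give an epimorphism $K/N_0\to A^m\cong S^m$.

*Finite $m$.* Let $e$ be the rank of $V$. Then $e\ge[F:V]$, and this index can be made arbitrarily large. The map $\theta|_V$ has $|A|^e$ lifts to $E$. A non-surjective lift has an image $J$ with $|J\cap A|\le|A|/2$, and at most $(|A|/2)^e$ lifts have that image. So for large $e$, at least $|A|^e/2$ lifts are surjective. They all kill $N_0$, and they have at least $|A|^e/(2|\operatorname{Aut}E|)$ distinct kernels.

Let $r$ be the number of normal subgroups of $V\cap K$ that contain $N_0$ and have quotient $S$. Each of the kernels above is an intersection of $k$ such subgroups. Hence
$$r^k\ge |S|^{ke}/(2|\operatorname{Aut}E|),$$
and so $r\ge2^e$ for large $e$. As $S$ is nonabelian simple, $(V\cap K)/N_0$ maps onto $S^r$.

The group $(V\cap K)/N_0$ is isomorphic to $(V\cap K)N/N$, whose index $n$ in $G$ satisfies $[F:V]\le n\le|B|e$. Thus $c=2^{1/|B|}$ works. ∎

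**Proof of Theorem A.** A minimal normal subgroup of a finite group is elementary abelian or a power of a nonabelian simple group. Combine Lemma 2.1 with Propositions 3.3, 4.2 and 4.3. For the last sentence of (a), note that $O^p(H)\le O^p(F)$. ∎

## 5. Hilbertian fields

Finite extensions of Hilbertian fields are Hilbertian. We use two further standard facts [FJ, §§12.2–12.3, 13.1–13.2].

**(H1)** Let $M$ be an infinite field that is not Hilbertian. Then there are a finite set $Z\subset M$ and absolutely irreducible $f_1,\dots,f_s\in M[T,Y]$, monic, separable and of degree at least $2$ in $Y$, such that for every $a\in M\setminus Z$ some $f_j(a,Y)$ has a root in $M$.

**(H2)** Let $L'$ be a finite separable extension of a Hilbertian field $K_0$. Let $g_1,\dots,g_s\in L'[t_1,\dots,t_r,Y]$ be monic and separable in $Y$. Then for a Zariski-dense set of $\mathbf b\in K_0^r$, each $g_j(\mathbf b,Y)$ is separable and has the same Galois group over $L'$ as $g_j$ has over $L'(\mathbf t)$, as a permutation group on the roots.

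The proof iterates the substitution used by Haran [Ha2] to realize a single twisted wreath product.

**Proof of Theorem C.** Let $M$ be a non-Hilbertian intermediate field, and take $f_j$ and $Z$ from (H1). Let $K_0\subseteq M$ be generated over $K$ by the coefficients of the $f_j$. Let $\Gamma_j$ be the Galois group of $f_j$ over $K^{\rm sep}(T)$. It is transitive on the roots.

Choose a finite separable extension $K'/K_0$ such that every $f_j$ has group $\Gamma_j$ already over $K'(T)$. For $K'\subseteq L'\subseteq K^{\rm sep}$, the splitting field of $f_j$ over $L'(T)$ is then regular over $L'$, with group $\Gamma_j$. Put $\Delta=\operatorname{Gal}(K^{\rm sep}/K')$.

We construct finite extensions $K_0\subset K_1\subset\cdots$ inside $M$ with the following property. On the set $\Omega_n$ of $K_0$-embeddings $K_n\to K^{\rm sep}$, the group $\Delta$ induces a full iterated wreath product $W_n$ of groups from $\{\Gamma_1,\dots,\Gamma_s\}$, compatibly with restriction.

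Suppose $K_n$ is given. Let $L_n$ be the compositum of $K'$ and all $\sigma(K_n)$, $\sigma\in\Omega_n$. Choose a basis $c_1,\dots,c_r$ of $K_n/K_0$, and put
$$u_\sigma=\sum_i\sigma(c_i)t_i\qquad(\sigma\in\Omega_n).$$
The matrix $(\sigma(c_i))$ is invertible, so the $u_\sigma$ are independent variables generating $L_n(\mathbf t)$. Algebraically independent regular extensions are linearly disjoint. Therefore $\prod_\sigma f_j(u_\sigma,Y)$ has Galois group $\Gamma_j^{\Omega_n}$ over $L_n(\mathbf t)$.

By (H2), there is $\mathbf b\in K_0^r$ such that $a=\sum b_ic_i\notin Z$ and, for every $j$, the polynomial $\prod_\sigma f_j(\sigma a,Y)$ is separable with group $\Gamma_j^{\Omega_n}$ over $L_n$. By (H1), $f_j(a,x)=0$ for some $j$ and some $x\in M$. Put $K_{n+1}=K_n(x)$.

Since $f_j(a,Y)$ is irreducible over $K_n$, the fibre of $\Omega_{n+1}\to\Omega_n$ over $\sigma$ is the set of roots of $f_j(\sigma a,Y)$. The kernel of the action of $\Delta$ on $\Omega_n$ is $\operatorname{Gal}(K^{\rm sep}/L_n)$, and it induces $\Gamma_j^{\Omega_n}$ on $\Omega_{n+1}$.

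The stabilizer of the inclusion $K_n\to K^{\rm sep}$ induces on its fibre the Galois group of $f_j(a,Y)$ over $K'K_n$. This group embeds in $\Gamma_j$ by specialization, and it contains the group over $L_n$. So it is $\Gamma_j$. By the embedding theorem for imprimitive groups, the group induced by $\Delta$ on $\Omega_{n+1}$ lies in $\Gamma_j\wr W_n$, after a suitable labelling of the fibres. The orders agree, so equality holds. This completes the induction.

Thus $\Delta$ maps onto the tower $\varprojlim W_n$. All the fields $\sigma(K_n)$ lie in $L$. So this map factors through the image of $\Delta$ in $\operatorname{Gal}(L/K)$, which is open. ∎

## 6. Proofs of Theorems B and D

For a tower $W$ built from $A_1,A_2,\dots$, let $W^{(n)}$ be the tower built from $A_{n+1},A_{n+2},\dots$.

**Lemma 6.1.** *Let $W$ be a tower.*

1. *Every nontrivial normal subgroup $R$ of $W$ virtually maps onto some $W^{(n)}$.*
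2. *$W$ contains a nonabelian free pro-$p$ group for some $p$.*

*Proof.* (1) Choose $g\in R$, an integer $n$ and $\omega\in\Omega_n$ with $g\omega\ne\omega$. The kernel of $W\to W_n$ is $L=(W^{(n)})^{\Omega_n}$. If $w\in L$ is supported at $\omega$, then $wgw^{-1}g^{-1}$ lies in $R\cap L$ and has the same $\omega$-coordinate as $w$. So $R\cap L$, which is open in $R$, projects onto $W^{(n)}$.

(2) The degrees are bounded, so some prime $p$ divides $|A_i|$ for infinitely many $i$. For these $i$, choose $C_i\le A_i$ of order $p$ and a $C_i$-orbit $Y_i\subseteq X_i$ of size $p$. For the other $i$, take $C_i=1$ and let $Y_i$ be a point. The inclusions
$$C_n^{Y_1\times\dots\times Y_{n-1}}\le A_n^{\Omega_{n-1}}$$
embed the infinitely iterated wreath product of $\mathbb Z/p$ in $W$. The free pro-$p$ group of rank $2$ embeds in this wreath product: let it act on the coset tree of a chain of open normal subgroups with successive quotients $\mathbb Z/p$ and trivial intersection. ∎

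**Lemma 6.2.** *Let $\mathcal T$ be the class of towers, or of $S$-towers for a fixed $S$, or of nonabelian free pro-$p$ groups. Suppose that $G$ virtually maps onto a member of $\mathcal T$. Then:*

1. *in any finite subnormal series of $G$, some factor virtually maps onto a member of $\mathcal T$;*
2. *$G$ is not a product of finite simple groups;*
3. *$G$ contains a nonabelian free pro-$p$ group for some $p$;*
4. *in the case of $S$-towers, $S$ is a composition factor of $G$.*

*Proof.* In each of the three classes, a nontrivial normal subgroup of a member virtually maps onto a member. In particular, it is infinite. Let $\varphi:V\to W$ be an epimorphism, with $V$ open in $G$ and $W\in\mathcal T$.

(1) By induction it suffices to consider a single normal subgroup $G_1$. If $\varphi(V\cap G_1)=1$, then $VG_1/G_1$ maps onto $W$. Otherwise $\varphi(V\cap G_1)$ is a nontrivial normal subgroup of $W$, so $G_1$ virtually maps onto a member of $\mathcal T$.

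(2) Otherwise $V$ contains all but finitely many of the simple factors. Each of these has finite normal image in $W$, hence trivial image. Then $W$ is finite, a contradiction.

(3) By Lemma 6.1(2), $W$ contains such a group. It lifts to $V$ by projectivity.

(4) The normal core of $V$ in $G$ maps onto an open normal subgroup of $W$. That subgroup has a finite simple quotient, which is a composition factor of some $W_n$ and so is $S$. ∎

**Proof of Theorem B.** Suppose $N\not\le O^p(F)$ for all $p$. Then neither (a) nor (b) can hold. So every subgroup containing $N$ is free, by Theorem A if it has infinite index and by (F1) otherwise.

Conversely, $O^p(F)$ is nontrivial and has no quotient $\mathbb Z/p$. So it is not free, and it cannot contain $N$ if all subgroups containing $N$ are free.

Let $m$ be finite. Finitely generated profinite groups are Hopfian, so every epimorphism from $F$ onto a free pro-$p$ group of rank $m$ has kernel $O^p(F)$. This gives the reformulation in terms of $G$.

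Lemma 6.2(1), (2) and (4) show that the stated subnormal series exclude (b1). For free prosolvable groups, apply the same argument with $\mathcal C$ the class of finite solvable groups. Then (b) never occurs. ∎

**Proof of Theorem D.** By Lemma 6.2(1)–(3), $G$ virtually maps onto neither a tower nor a nonabelian free pro-$p$ group. So (1) follows from Theorem B, and (2) follows from Theorem C.

For the last assertion, consider a subgroup-closed class in which some member has a nonabelian free pro-$p$ subgroup. The class then contains the free pro-$p$ group $P$ of rank $\aleph_0$. Property (1) fails for $P$, since $P=F/O^p(F)$ with $m=\aleph_0$.

Property (2) also fails. The field $\overline{\mathbb Q}(t)$ is Hilbertian, and its absolute Galois group is free of rank $\aleph_0$ by Douady's theorem. Its maximal pro-$p$ extension thus has group $P$. That extension is not Hilbertian, because all its elements are $p$-th powers. ∎

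## 7. Examples and limits

**7.1. Quotients now covered.** Theorem D applies whenever each Sylow subgroup of $G$ is solvable or $p$-adic analytic. No uniformity in $p$ is needed.

Theorem B applies to every prosolvable $G$ whose abelianization has no quotient $\mathbb Z_p^2$. An example is the automorphism group $\cdots\wr\operatorname{Sym}(3)\wr\operatorname{Sym}(3)$ of the rooted ternary tree. This group is not finitely generated, has infinite abelian-simple length, and contains nonabelian free pro-$2$ and pro-$3$ groups.

**7.2. Representations.** Fix $n$. For each prime $\ell$, let $k_\ell$ be a local field of residue characteristic $\ell$, of characteristic $0$ or $\ell$. We claim that a compact subgroup of $\prod_\ell\mathrm{GL}_n(k_\ell)$ has no nonabelian free pro-$p$ subgroup $P$, so that Theorem D applies.

For $\ell\ne p$, the image of such a $P$ in $\mathrm{GL}_n(k_\ell)$ is a finite $p$-group. It is monomial over $\overline{k_\ell}$, so its derived length is bounded in terms of $n$. Some term of the derived series of $P$ therefore embeds in $\mathrm{GL}_n(k_p)$. This contradicts the theorem of Barnea and Larsen [BL] that a nonabelian free pro-$p$ group has no faithful continuous linear representation over a local field.

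In characteristic $0$, this recovers [Sh1, Theorem 6.4] and [BFW, Theorem 1.2].

**7.3. Alternative (b) is needed.** For a finite simple group $S$, let $O^S(F)$ be the kernel of the largest quotient of $F$ all of whose composition factors are $S$. One might hope that all subgroups above $N$ are free as soon as $N\not\le O^S(F)$ for every $S$, abelian or not. This is false.

Let $m=\aleph_0$. List all pairs $(V,\varphi)$, with $V\le F$ open and $\varphi:V\to\operatorname{Alt}(5)$, so that each pair occurs infinitely often. Start with $U_0=F$ and go through the list. Whenever the current group $U_n$ lies in $V$ and $\varphi(U_n)=\operatorname{Alt}(5)$, put
$$U_{n+1}=U_n\cap\varphi^{-1}(\operatorname{Alt}(4)).$$
Let $H=\bigcap U_n$, and let $N$ be its normal core.

By (F5) and the construction, $H$ has no quotient $\operatorname{Alt}(5)$. Let $\varphi_0:F\to\operatorname{Alt}(5)$ be the first map used. Every step has index $5$, and $5\nmid12$, so $\varphi_0(H)=\operatorname{Alt}(4)$. Hence $H$ is nonabelian and not free.

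Let $G_n$ be the group induced by $F$ on $F/U_n$, so that $G=\varprojlim G_n$. Let $L_n=\ker(G_{n+1}\to G_n)$. On each fibre of $F/U_{n+1}\to F/U_n$, the group $L_n$ induces a normal subgroup of $\operatorname{Alt}(5)$.

If $L_n\ne1$, it is therefore a subdirect product of copies of $\operatorname{Alt}(5)$. So it is a direct power of $\operatorname{Alt}(5)$, and its maximal normal subgroups are the kernels of its actions on the fibres. The group $F$ permutes these kernels transitively, and $H$ normalizes one of them. By the Jordan–Hölder theorem, every chief factor of a finite quotient of $G$ is a power of $\operatorname{Alt}(5)$ with a simple factor normalized by $H$.

This shows that $N\not\le O^S(F)$ for $S\not\cong\operatorname{Alt}(5)$. Finally, by (F4), $\varphi_0$ lifts to an epimorphism onto the regular wreath product $\operatorname{Alt}(5)\wr\operatorname{Alt}(5)$. The base group is a chief factor, and $H$ normalizes none of its simple factors. So this epimorphism does not kill $N$, and $N\not\le O^{\operatorname{Alt}(5)}(F)$.

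**7.4. Theorem B has no literal analogue for Hilbertian fields.** The maximal totally real pro-$2$ extension of $\mathbb Q$ does not contain the maximal pro-$p$ extension of $\mathbb Q$ for any $p$. It is nevertheless not Hilbertian, since $Y^2-(1+a^2)$ is reducible for each of its elements $a$.
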